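\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\gf}{g^{\flat}}
\newcommand{\hf}{h^{\flat}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\title[The crystal formula for metaplectic Whittaker functions]
{A short proof of the crystal formula for Whittaker functions on metaplectic covers of $GL(r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Pusk\'as evaluates certain sums of metaplectic Demazure-Lusztig operators on a monomial as sums over Demazure crystals. It contains Tokuyama's formula and its metaplectic analogue. We give a short proof, based on the Hecke relations and the value of one operator on one monomial. The same proof gives a Gelfand-Tsetlin formula for a larger family of Weyl group elements, counted by the Catalan numbers.
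\end{abstract}

\subjclass[2020]{Primary 22E50; Secondary 11F68, 05E10, 20C08}
\keywords{Metaplectic Whittaker functions, Demazure-Lusztig operators, Tokuyama's formula, Demazure crystals, Gelfand-Tsetlin patterns}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

\subsubsection{Two formulas for one function}
The Casselman-Shalika formula has two quite different extensions to an $n$-fold cover of the general linear group. One, due to Chinta-Offen \cite{CO} and McNamara \cite{McN16}, is an average over the Weyl group for the action of Chinta and Gunnells \cite{CG}. The other, due to Brubaker-Bump-Friedberg \cite{BBFa} and McNamara \cite{McN11}, is a sum of products of Gauss sums over a crystal. For $n=1$ their equality is Tokuyama's formula \cite{Tok}.

Chinta, Gunnells and Pusk\'as \cite{CGP} wrote the average as a sum $\sum_{u\in W}\T_u$ of Demazure-Lusztig operators. Pusk\'as \cite[Theorem 1]{Pus} then gave a crystal formula for $\sum_{u\le w}\T_u$ whenever $w$ is a beginning section of a certain long word. This is Theorem \ref{thm:main} below, and our purpose is to prove it simply.

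\subsubsection{Earlier approaches}
For the long element, the identity can be obtained by computing a $p$-adic integral in two ways \cite{CO,McN11}. Solvable lattice models give another link between the two sides: Yang-Baxter equations yield functional equations and Demazure-type recursions for partition functions, in the spherical case \cite{BBB} and in the Iwahori case \cite{BBBGb}. For $n=1$, Lenart and Sidoli \cite{LS} reach Tokuyama's formula by compressing a sum over alcove walks.

The closest work is \cite{Pus} itself. There the theorem is reduced to a congruence for $\T_r\cdots\T_1$ applied to a monomial, and the congruence is proved by splitting off the \emph{leftmost} operator. This leaves an error term which is a sum over whole rows of Gelfand-Tsetlin patterns. Its vanishing is a second family of statements, proved together with the first by an induction that goes back two ranks. The argument also uses Demazure operators, the long word formulas of \cite{CGP}, and a computation with the Chinta-Gunnells action given in an appendix.

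\subsection{Methods and tools}

We keep the reduction of \cite{Pus}, which we prove again in a few lines, and make two changes.

First, we split off the \emph{rightmost} operator of $\T_r\cdots\T_k$. The induction hypothesis applies directly to every monomial that $\T_k$ produces. The error term is then local: it concerns two adjacent factors of a coefficient and a sum over one index. No second family of statements arises.

Second, we compute modulo the kernels of the operators $1+\T_i$. The local error is zero, or a multiple of a monomial killed by $1+\T_k$, or $(1-v)(\T_k-v)$ applied to a monomial. The last case is settled by the quadratic relation $(1+\T_k)(\T_k-v)=0$. Demazure operators and long word formulas are not needed, and neither are $p$-adic integrals or Yang-Baxter equations.

Dividing by these kernels is the $q$-wedge construction of Kashiwara, Miwa and Stern \cite{KMS}, which was connected with metaplectic Whittaker functions in \cite{BBBGa}. We use no results from that theory. In a related spirit, Bhattacharya \cite{Bha} derives Macdonald's tableau formula for Hall-Littlewood polynomials within the affine Hecke algebra.

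\subsection{Applications}

In rank $r$ there are $\binom{r+1}{2}+1$ beginning sections. The proof applies without change to a family of $\frac{1}{r+2}\binom{2r+2}{r+1}$ elements, each of which gives a sum over a face of the Gelfand-Tsetlin polytope (Theorem \ref{thm:faces}). This may be compared with the formula of Postnikov and Stanley \cite{PS} for the Demazure characters of $312$-avoiding permutations.

\section{Preliminaries and Statement of the Main Theorem}

\subsection{Background}

\subsubsection{Notation}
Let $\A=\C[x_1^{\pm1},\ldots,x_{r+1}^{\pm1}]$. The Weyl group $W=S_{r+1}$ has simple reflections $\sigma_i$, simple roots $\alpha_i=e_i-e_{i+1}\in\Z^{r+1}$, length function $\ell$ and Bruhat order $\le$. Put $\rho=(r,\ldots,1,0)$. For an integer tuple $a$, we write $|a|$ for the sum of its entries and call $a_{i+1}-a_i$ its $i$-th \emph{gap}.

For $1\le k\le s+1$ let $\tau_{s,k}=\sigma_s\sigma_{s-1}\cdots\sigma_k$, so that $\tau_{s,s+1}$ is the empty word. We fix the long word
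\begin{equation}\label{eq:longword}
w_0=\tau_{1,1}\tau_{2,1}\cdots\tau_{r,1}=(\sigma_1)(\sigma_2\sigma_1)\cdots(\sigma_r\cdots\sigma_1).
\end{equation}
A \emph{beginning section} is the product of an initial segment of this word.

Fix $n\ge1$ and nonzero complex numbers $v$ and $g_j$ ($j\in\Z/n\Z$), with $g_0=-1$ and $g_jg_{-j}=v^{-1}$ for $j\neq0$. Define two functions of period $n$ on $\Z$ by
\[
\gf(j)=vg_j,\qquad
\hf(j)=\begin{cases}1-v&\text{if }n\mid j,\\0&\text{if }n\nmid j.\end{cases}
\]
When $v^{-1}$ is the order of a residue field and the $g_j$ are Gauss sums, these are the functions $\gf$ and $\hf$ of \cite{BBFb,Pus}. For integers $m\ge1$, $p$ and $q$, put
\begin{equation}\label{eq:c}
c_m(p,q)=\begin{cases}
1&\text{if }q=p,\\
\hf(q)&\text{if }p<q<p+m,\\
\gf(q)&\text{if }q=p+m,\\
0&\text{otherwise,}
\end{cases}
\qquad\text{and}\qquad c_0(p,q)=0.
\end{equation}

\subsubsection{Demazure-Lusztig operators}
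Write $y=x_i/x_{i+1}$. For $\mu\in\Z^{r+1}$, let $d=\mu_{i+1}-\mu_i$ and let $\bar d\in\{0,\ldots,n-1\}$ be its residue modulo $n$. The Chinta-Gunnells action is linear, and is given on monomials by
\begin{equation}\label{eq:CG}
\sigma_i(\x^\mu)=\frac{y^d\,\x^\mu}{1-vy^n}\Bigl((1-v)y^{-\bar d}-vg_{d+1}\,y^{1-n}(1-y^n)\Bigr).
\end{equation}
The metaplectic Demazure-Lusztig operators are
\begin{equation}\label{eq:DL}
\T_if=(1-vy^n)\,\frac{f-y^n\sigma_i(f)}{1-y^n}-f .
\end{equation}
By \cite[Propositions 5 and 7]{CGP} they satisfy the braid relations and the quadratic relation
\begin{equation}\label{eq:quad}
(1+\T_i)(\T_i-v)=0.
\end{equation}
Thus $\T_u=\T_{i_1}\cdots\T_{i_l}$ does not depend on the reduced word $u=\sigma_{i_1}\cdots\sigma_{i_l}$.

\subsubsection{Crystals and Gelfand-Tsetlin coefficients}\label{sss:crystals}
We list the rows of a pattern in increasing order. So a \emph{Gelfand-Tsetlin pattern} $P$ with top row $a$ consists of rows $a^{(s)}\in\Z^s$, $1\le s\le r+1$, with $a^{(r+1)}=a$ and $a^{(s+1)}_i\le a^{(s)}_i\le a^{(s+1)}_{i+1}$. For $1\le i\le s\le r$ set
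\[
m^{(s)}_i=a^{(s+1)}_{i+1}-a^{(s+1)}_i,\qquad
\ga^{(s)}_i=\sum_{j=1}^{i}\bigl(a^{(s)}_j-a^{(s+1)}_j\bigr),\qquad \ga^{(s)}_0=0.
\]
The coefficient and the weight of $P$ are
\begin{equation}\label{eq:G}
G(P)=\prod_{1\le i\le s\le r}c_{m_i^{(s)}}\bigl(\ga^{(s)}_{i-1},\ga^{(s)}_i\bigr),\qquad
\wt(P)=\bigl(|a^{(s)}|-|a^{(s-1)}|\bigr)_{1\le s\le r+1},
\end{equation}
where $|a^{(0)}|=0$. In the notation of \cite{Pus} we have $a^{(s)}_i=a_{r+1-s,\,r+1-i}$ and $\ga^{(s)}_i=\Gamma_{r+1-s,\,r+1-i}$, and $G$ is the coefficient $G^{(n)}$. The first three cases of \eqref{eq:c} are the circled, undecorated and boxed entries, and $c_0=0$ accounts for entries that are both circled and boxed.

Let $\la=(\la_1\ge\cdots\ge\la_{r+1}\ge0)$ be a dominant, effective weight, and let $\Cr_{\la+\rho}$ be the crystal of highest weight $\la+\rho$. The Berenstein-Zelevinsky-Littelmann path of a vertex has one segment for each letter of \eqref{eq:longword}: reading from the left, at a letter $\sigma_i$ one applies the Kashiwara operator $f_i$ as often as possible. For a beginning section $w$, the \emph{Demazure crystal} $\Cr^{(w)}_{\la+\rho}$ consists of the vertices whose segments after the first $\ell(w)$ all have length zero.

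The function $G$ is defined on the crystal through the standard parametrization \cite[Chapter 2]{BBFb}, \cite{Lit}. This is a weight-preserving bijection from $\Cr_{\la+\rho}$ to the patterns with top row $w_0(\la+\rho)$, under which the segment for the letter $\sigma_i$ of the block $\tau_{s,1}$ has length $\ga^{(s)}_i$. We identify vertices with patterns in this way.

\subsection{Statement of Main Theorem}

\begin{theorem}[Pusk\'as]\label{thm:main}
For every $n\ge1$, every dominant, effective weight $\la$ and every beginning section $w$ of \eqref{eq:longword},
\[
\Bigl(\sum_{u\le w}\T_u\Bigr)\x^{w_0\la}
=\x^{-w_0\rho}\sum_{P\in\Cr^{(w)}_{\la+\rho}}G(P)\,\x^{\wt(P)}.
\]
\end{theorem}

\subsection{Outline}

Section \ref{sec:operators} evaluates one operator on a monomial. Section \ref{sec:branching} gives the recursion satisfied by the right-hand side. Section \ref{sec:reduction} deduces the theorem from one congruence, Proposition \ref{prop:string}, which is proved in Section \ref{sec:string}. Section \ref{sec:whittaker} returns to Whittaker functions.

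Besides the Hecke relations and the parametrization just recalled, the proof quotes only the subword property \cite[\S5.10]{Hum}: given any reduced word for $w$, the elements $u\le w$ are the products of its subwords, reduced or not.

\section{Metaplectic Demazure-Lusztig operators}\label{sec:operators}

We absorb the shift by $\rho$ into the operators, and put
\[
T_u=\x^{w_0\rho}\,\T_u\,\x^{-w_0\rho},\qquad T_i=T_{\sigma_i},\qquad
K_i=\{f\in\A:(1+T_i)f=0\}.
\]
Let $a\in\Z^{r+1}$ have $i$-th gap $m$. Then $a-w_0\rho$ has $i$-th gap $d=m-1$, and substituting \eqref{eq:CG} into \eqref{eq:DL} gives
\begin{equation}\label{eq:closed}
T_i\,\x^a=\Bigl((1-v)\,\frac{y^n-y^{\,n+n\lfloor(m-1)/n\rfloor}}{1-y^n}+\gf(m)\,y^m\Bigr)\x^a .
\end{equation}
In particular $T_i$ preserves $\A$, commutes with multiplication by $x_j$ for $j\ne i,i+1$, and is given by the same formula in every rank.

\begin{lemma}\label{lem:rankone}
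Let $a\in\Z^{r+1}$ have $i$-th gap $m$.
\begin{enumerate}
\item[(i)] If $m\ge1$, then $T_i\,\x^a=\sum_{p\ge1}c_m(0,p)\,\x^{a+p\alpha_i}$.
\item[(ii)] If $m=0$, then $\x^a\in K_i$.
\item[(iii)] For every $m$, we have $(T_i-v)\,\x^a\in K_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m\ge1$, the fraction in \eqref{eq:closed} is the sum of $y^p$ over the multiples $p$ of $n$ with $0<p<m$. This is (i). If $m=0$, the fraction is $-1$ and $\gf(0)=-v$, so $T_i\x^a=-\x^a$. Part (iii) follows from \eqref{eq:quad}.
\end{proof}

\section{Demazure crystals and branching properties}\label{sec:branching}

Call an integer tuple $\kk=(k_1,\ldots,k_r)$ a \emph{flag} if $1\le k_1\le\cdots\le k_r$ and $k_s\le s+1$ for all $s$. For a flag $\kk$ and a weakly increasing $a\in\Z^{r+1}$, put
\[
w_\kk=\tau_{1,k_1}\cdots\tau_{r,k_r},\qquad
\Sigma_\kk=\sum_{u\le w_\kk}T_u,\qquad
Z_\kk(a)=\sum_PG(P)\,\x^{\wt(P)},
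\]
where $P$ runs over the patterns with top row $a$ such that $\ga^{(s)}_i=0$ whenever $i<k_s$. We shall prove the following.

\begin{theorem}\label{thm:faces}
If $\kk$ is a flag and $a\in\Z^{r+1}$ is strictly increasing, then $\Sigma_\kk\,\x^a=Z_\kk(a)$.
\end{theorem}

This contains Theorem \ref{thm:main}. Indeed, a beginning section is the word $w_\kk$ for a flag of the form $(1,\ldots,1,k_t,t+2,\ldots,r+1)$. The letters of \eqref{eq:longword} that come after it are the letters $\sigma_i$ of the blocks $\tau_{s,1}$ with $i<k_s$. So for $a=w_0(\la+\rho)$, the sum $Z_\kk(a)$ runs over $\Cr^{(w_\kk)}_{\la+\rho}$ by Section \ref{sss:crystals}, while $\Sigma_\kk\x^a=\x^{w_0\rho}\sum_{u\le w_\kk}\T_u\x^{w_0\la}$.

For $r\ge1$ we write $k=k_r$ and $\kk'=(k_1,\ldots,k_{r-1})$. Let $m_1,\ldots,m_r$ be the gaps of $a$. Call $\ga=(\ga_1,\ldots,\ga_r)\in\Z^r$ \emph{admissible} if, with $\ga_0=0$,
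\[
0\le\ga_i-\ga_{i-1}\le m_i\quad(1\le i\le r),\qquad \ga_i=0\quad(i<k).
\]
For such $\ga$ define $C(\ga)$ and $b(\ga)\in\Z^r$ by
\[
C(\ga)=\prod_{i=1}^rc_{m_i}(\ga_{i-1},\ga_i),\qquad b(\ga)_i=a_i+\ga_i-\ga_{i-1}.
\]
The tuples $b(\ga)$ are exactly the rows allowed directly below $a$, and $|a|-|b(\ga)|=a_{r+1}-\ga_r$. Separating the factors with $s=r$ in \eqref{eq:G} therefore gives
\begin{equation}\label{eq:branch}
Z_\kk(a)=\sum_{\ga\text{ admissible}}C(\ga)\,x_{r+1}^{a_{r+1}-\ga_r}\,Z_{\kk'}(b(\ga)).
\end{equation}

\section{Reduction and proof of the Main Theorem}\label{sec:reduction}

\subsection{Auxiliary statements}

The operator side has a similar recursion. For beginning sections, part (ii) of the next lemma is stated in \cite[Section 7]{Pus}.

\begin{lemma}\label{lem:bruhat}
Let $\kk$ be a flag, with $r\ge1$ and $k=k_r$.
\begin{enumerate}
\item[(i)] $\Sigma_{\kk'}$ vanishes on $K_k+\cdots+K_{r-1}$.
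\item[(ii)] $\Sigma_\kk=\Sigma_{\kk'}\bigl(1+\sum_{j=k}^rT_rT_{r-1}\cdots T_j\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in S_r$, the one-line notation of $u\tau_{r,j}$ is that of $u$ with $r+1$ inserted in position $j$. So the elements $u\tau_{r,j}$ are distinct and $\ell(u\tau_{r,j})=\ell(u)+r+1-j$. Since flags are weakly increasing, it follows by induction on $r$ that the word defining $w_\kk$ is reduced and that $w_\kk$ is decreasing from position $k_r$ onwards.

Let $I=\{u:u\le w_{\kk'}\}$ and $k\le i<r$. Then $i\ge k_{r-1}$, so $w_{\kk'}$ has a descent at $i$ and hence a reduced word ending in $\sigma_i$. The subword property gives $I\sigma_i=I$. Pairing $u$ with $u\sigma_i$, we obtain
\[
\Sigma_{\kk'}=\Bigl(\sum_{u\in I,\ u<u\sigma_i}T_u\Bigr)(1+T_i),
\]
which proves (i).

Cut a subword of $\tau_{r,k}$ at its first omitted letter, if there is one. This writes it as $\tau_{r,j}z$, where $k\le j\le r+1$ and $z$ is a possibly empty word in $\sigma_k,\ldots,\sigma_{j-2}$. Here $z$ commutes with $\tau_{r,j}$, and $Iz=I$. By the subword property, $\{u:u\le w_\kk\}$ is therefore the union of the sets $I\tau_{r,j}$ for $k\le j\le r+1$. The union is disjoint and lengths add, so (ii) follows.
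\end{proof}

Now let $1\le j\le r$, and let $a\in\Z^{r+1}$ be any tuple whose gaps $m_j,\ldots,m_r$ are positive. The earlier gaps are unrestricted. Define the finite sum
\begin{equation}\label{eq:R}
R_j(a)=\sum_{\ga_j,\ldots,\ga_r\ge1}c_{m_j}(0,\ga_j)\Bigl(\prod_{i=j+1}^rc_{m_i}(\ga_{i-1},\ga_i)\Bigr)\x^{a+\ga_j\alpha_j+\cdots+\ga_r\alpha_r}.
\end{equation}
The following is our form of the statement called $N_{r,r-j}$ in \cite{Pus}.

\begin{prop}\label{prop:string}
For such $j$ and $a$,
\[
T_rT_{r-1}\cdots T_j\,\x^a\equiv R_j(a)\pmod{K_j+\cdots+K_{r-1}}.
\]
\end{prop}

\subsection{The proof of Theorems \ref{thm:main} and \ref{thm:faces}}

We prove Theorem \ref{thm:faces} by induction on $r$. For $r=0$ both sides are $x_1^{a_1}$. Let $r\ge1$.

An admissible $\ga$ is nonnegative and weakly increasing, and $a+\sum_i\ga_i\alpha_i=(b(\ga),\,a_{r+1}-\ga_r)$. Sort the nonzero admissible $\ga$ by the position $j\ge k$ of their first nonzero entry. Since $c_m(0,0)=1$ for $m\ge1$, we get
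\[
\x^a+\sum_{j=k}^rR_j(a)=\sum_{\ga\text{ admissible}}C(\ga)\,x_{r+1}^{a_{r+1}-\ga_r}\,\x^{b(\ga)},
\]
where $\x^{b(\ga)}$ is a monomial in $x_1,\ldots,x_r$. Apply $\Sigma_{\kk'}$, which commutes with $x_{r+1}$. By Lemma \ref{lem:bruhat} and Proposition \ref{prop:string}, the result is
\[
\Sigma_\kk\,\x^a=\sum_{\ga\text{ admissible}}C(\ga)\,x_{r+1}^{a_{r+1}-\ga_r}\,\Sigma_{\kk'}\x^{b(\ga)}.
\]
In view of \eqref{eq:branch}, it remains to check that $\Sigma_{\kk'}\x^b=Z_{\kk'}(b)$ for each $b=b(\ga)$.

If $b$ is strictly increasing, this is the induction hypothesis. Otherwise $b_i=a_{i+1}=b_{i+1}$ for some $i<r$. Then $Z_{\kk'}(b)=0$, because every coefficient in it has a factor $c_0$. Also $b_i\ne a_i$, which forces $i\ge k$. So $\Sigma_{\kk'}\x^b=0$ by Lemma \ref{lem:rankone}(ii) and Lemma \ref{lem:bruhat}(i). \qed

\section{Proof of Proposition \ref{prop:string}}\label{sec:string}

\subsection{The induction step}

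We use descending induction on $j$. The case $j=r$ is Lemma \ref{lem:rankone}(i).

Let $j<r$, and write $m=m_j$ and $l=m_{j+1}$. For $p\ge1$, the gaps of $a+p\alpha_j$ in positions $j+1,\ldots,r$ are $l+p,m_{j+2},\ldots,m_r$. They are all positive, so Lemma \ref{lem:rankone}(i) and the induction hypothesis give
\[
T_r\cdots T_{j+1}(T_j\x^a)\equiv\sum_{p\ge1}c_m(0,p)\,R_{j+1}(a+p\alpha_j)\pmod{K_{j+1}+\cdots+K_{r-1}}.
\]
Expand the right-hand side by \eqref{eq:R} and compare it with $R_j(a)$, writing $p=\ga_j$ and $q=\ga_{j+1}$. The two sums have the same indices and the same monomials. Their coefficients differ in one factor only, which is $c_{l+p}(0,q)$ in the first sum and $c_l(p,q)$ in the second.

Fix $\ga_{j+1},\ldots,\ga_r\ge1$ and put $\beta=a+\sum_{i>j}\ga_i\alpha_i$. The factors with $i\ge j+2$ do not involve $p$. So it suffices to show that
\begin{equation}\label{eq:E}
E=\sum_{p\ge1}c_m(0,p)\bigl(c_{l+p}(0,q)-c_l(p,q)\bigr)\,\x^{\beta+p\alpha_j}
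\end{equation}
belongs to $K_j$.

\subsection{The error term}

If $p<q$, then $c_{l+p}(0,q)=c_l(p,q)$: both are $\hf(q)$, $\gf(q)$ or $0$ according as $q$ is less than, equal to or greater than $l+p$. If $p\ge q$, then $c_{l+p}(0,q)=\hf(q)$, while $c_l(p,q)$ is $1$ for $p=q$ and $0$ for $p>q$. Hence, with $\nu=\beta+q\alpha_j$,
\[
E=c_m(0,q)\bigl(\hf(q)-1\bigr)\,\x^\nu+\hf(q)\sum_{t\ge1}c_m(0,q+t)\,\x^{\nu+t\alpha_j}.
\]
We have $\nu_j=a_j+q$ and $\nu_{j+1}=a_{j+1}$, so the $j$-th gap of $\nu$ is $m-q$.
\begin{itemize}
\item If $q>m$, every term vanishes.
\item If $q=m$, then $E$ is a multiple of $\x^\nu$, which lies in $K_j$ by Lemma \ref{lem:rankone}(ii).
\item If $q<m$, then $c_m(0,q)=\hf(q)$, so $E=0$ unless $n\mid q$. When $n\mid q$ we have $\hf(q)=1-v$, and $c_m(0,q+t)=c_{m-q}(0,t)$ for $t\ge1$ by periodicity. Lemma \ref{lem:rankone}(i) then gives
\[
E=(1-v)(T_j-v)\,\x^\nu,
\]
which lies in $K_j$ by Lemma \ref{lem:rankone}(iii).
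\end{itemize}
This proves Proposition \ref{prop:string}, and with it Theorems \ref{thm:main} and \ref{thm:faces}. \qed

\medskip
The difference of coefficients in \eqref{eq:E} is the function $\delta$ of \cite[Section 8]{Pus}. For $n\mid q$, the polynomial $E$ is, up to notation and a monomial factor, the one treated by direct computation in \cite[Appendix A]{Pus}.

\begin{example}
Take $r=n=2$ and $a=(0,3,4)$, and write $g=\gf(1)$. Then
\begin{align*}
T_2T_1\x^a&=(1-v)^2\x^{(2,3,2)}+(1-v)g\,\x^{(2,4,1)}+(1-v)g\,\x^{(3,2,2)}-vg\,\x^{(3,4,0)},\\
R_1(a)&=(1-v)\,\x^{(2,3,2)}+(1-v)g\,\x^{(2,4,1)}+g\,\x^{(3,3,1)}-vg\,\x^{(3,4,0)}.
\end{align*}
The difference is $(1-v)(T_1-v)\x^{(2,3,2)}-g\,\x^{(3,3,1)}$. These are the error terms for $q=2$ and $q=3$.
\end{example}

\section{Whittaker functions}\label{sec:whittaker}

We recall from \cite{Pus} how the theorem links the two formulas of the Introduction. By \cite[Theorems 3 and 4]{CGP}, which were not used above,
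\[
\sum_{u\in W}\T_u=\prod_{\alpha>0}\frac{1-v\x^{n\alpha}}{1-\x^{n\alpha}}\cdot
\sum_{u\in W}(-1)^{\ell(u)}\Bigl(\prod_{\alpha>0,\ u^{-1}\alpha<0}\x^{n\alpha}\Bigr)u ,
\]
where $u$ acts by the Chinta-Gunnells action. So for $w=w_0$, Theorem \ref{thm:main} says that the Weyl group average of \cite{CO,McN16} equals the crystal sum of \cite{BBFa,McN11}. For $n=1$, the Weyl character formula turns this into Tokuyama's identity
\[
s_\la(\x)\prod_{1\le i<j\le r+1}(x_j-vx_i)=\sum_{P\in\Cr_{\la+\rho}}G(P)\,\x^{\wt(P)} .
\]
For other $w$, the terms on the left of Theorem \ref{thm:main} are related to Iwahori-Whittaker functions; see \cite{BBL} for $n=1$ and \cite{PP} in general.

\end{document}
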